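\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\va}{\varepsilon}

\begin{document}

\title[Uncertainty principle under nonnegative Ricci curvature]
{The sharp uncertainty principle and the Hardy-Rellich inequality under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Uncertainty principle, Hardy-Rellich inequality, Ricci curvature, log-concave measure, de Gennes constant}
\subjclass[2020]{58J50, 53C21, 26D10, 42B10}

\begin{abstract}
Let $M$ be a closed Riemannian manifold of nonnegative Ricci curvature. We prove that every function of zero mean and unit norm on $M$ satisfies
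$$
 \min_{p\in M}\int_M d(p,x)^2|f(x)|^2\,d\mu(x)\int_M|\nabla f(x)|^2\,d\mu(x)\ge\frac{\Theta_0^2}{4},
$$
where $\Theta_0=0.5901\ldots$ is the de Gennes constant, and that no larger constant is valid for this class in any dimension $n\ge2$. The inequality also holds for convex domains and log-concave measures and, with no condition on the mean or on the growth of volume, on complete noncompact manifolds of nonnegative Ricci curvature. It is a special case of a comparison with the half-line that applies to every nondecreasing function of the distance. Other consequences are the sharp bound for the mass that a function can place on a set of given diameter, and a fractional Hardy-Rellich inequality whose constant depends on neither the manifold nor its dimension.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how well a function of given energy can be localized on a manifold about which we know only that its Ricci curvature is nonnegative. The Euclidean models are the Heisenberg inequality
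\begin{equation}\label{eq:UC-Rn}
 \inf_{p\in\RR^n}\int_{\RR^n}|x-p|^2|f|^2\,dx\int_{\RR^n}|\nabla f|^2\,dx
 \ge\frac{n^2}{4}\Bigl(\int_{\RR^n}|f|^2\,dx\Bigr)^2,
\end{equation}
for which we refer to \cite{FS}, and the Hardy-Rellich inequality
\begin{equation}\label{eq:HR-Rn}
 \int_{\RR^n}|f|^2\,dx\le c\int_{\RR^n}|x|^{2s}\bigl|(-\Delta)^{\frac s2}f\bigr|^2\,dx,
 \qquad 0<s<\tfrac n2.
\end{equation}

On a closed manifold both are violated by the constant function. Dai and Xu \cite{DX} showed that on the sphere $\Sph^n$ the first inequality is restored, with another constant, by requiring $f$ to have zero mean. For the second one with $s=1$ they found that the same is true unless $n=2$. Their proofs rest on spherical harmonics and on the generators of rotations. Both inequalities make sense on any Riemannian manifold, which raises the question of what geometry lies behind them. Some hypothesis is needed for a uniform answer: on two spheres joined by a thin neck, a function close to $1$ on one sphere and to $-1$ on the other has almost no energy.

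We show that the sign of the Ricci curvature is enough, and we find the optimal constant. Let $M$ have nonnegative Ricci curvature, distance $d$ and volume $\mu$, and let $f$ have zero mean if $\mu(M)<\infty$. Our main result is that, for every $p\in M$ and every nondecreasing function $W$,
\begin{equation}\label{eq:main-intro}
 \int_M|\nabla f|^2\,d\mu+\int_MW(d(p,x))|f|^2\,d\mu\ge\Theta(W)\int_M|f|^2\,d\mu,
\end{equation}
where $\Theta(W)$ is the best constant for the same problem on a half-line, with a free center and no condition on the function:
\begin{equation}\label{eq:Theta}
 \Theta(W):=\inf_{a\in\RR}\ \inf_{\substack{g\in W_2^1(0,\infty)\\ \|g\|_2=1}}
 \int_0^\infty\bigl(g'(t)^2+W(|t-a|)g(t)^2\bigr)\,dt.
\end{equation}
If $W(t)=O(t^n)$ at infinity, then $\Theta(W)$ is optimal already among the closed convex hypersurfaces of dimension $n$.

For $W(t)=t^2$ the number \eqref{eq:Theta} is the de Gennes constant $\Theta_0=0.5901\ldots$ of the theory of surface superconductivity; see \cite{BN}. We obtain the uncertainty principle
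\begin{equation}\label{eq:UC-intro}
 \inf_{p\in M}\int_Md(p,x)^2|f|^2\,d\mu\int_M|\nabla f|^2\,d\mu
 \ge\frac{\Theta_0^2}{4}\Bigl(\int_M|f|^2\,d\mu\Bigr)^2 .
\end{equation}
The constant $\Theta_0^2/4=0.0870\ldots$ is optimal in every dimension $n\ge2$. It is strictly smaller than the value $1/4$ that \eqref{eq:UC-Rn} gives on the line. Step functions $W$ lead to sharp local uncertainty principles. From these we deduce the analogue of \eqref{eq:HR-Rn} on closed manifolds for $0<s<1/2$, with a constant depending only on $s$. No such constant exists for $s=1/2$. Throughout we allow a weight, so that convex domains and log-concave measures are included.

The study of uncertainty principles on compact spaces goes back to Breitenberger's inequality on the circle \cite{Br} and its extensions to the sphere; see \cite{GG}. The zero mean form of \cite{DX} was carried over to weighted spheres, balls and simplexes in \cite{Xu}. On a general compact manifold, Erb \cite{Erb} studied a radial version of Breitenberger's inequality. Steinerberger \cite{St} took an inequality of the form \eqref{eq:UC-intro} as the model of a principle with no distinguished point, and proved a family of such principles whose constants depend on the manifold and on an embedding. Inequalities under hypotheses of volume growth are given in \cite{CRS,Ma}. For nonnegative Ricci curvature, Krist\'aly \cite{Kr} proved that the constant $n^2/4$ is valid for all test functions only on $\RR^n$; see \cite{HX} for metric measure spaces. Inequality \eqref{eq:UC-intro} identifies the constant that is valid on the whole class. We have not found it in the literature, even with a smaller universal constant.

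The closest relatives of \eqref{eq:main-intro} are the sharp Poincar\'e inequalities of Payne and Weinberger \cite{PW} and of Zhong and Yang \cite{ZY}, which bound the energy of a function of zero mean from below in terms of the diameter of the space. Here the size of the space is replaced by the spread of the function itself. As in those theorems, optimality refers to the class and not to each member. On the round sphere the constant of \cite{DX} is larger than $\Theta_0^2/4$, and we do not improve it.

Our reduction to one dimension is the localization method of \cite{PW,KLS}, in the Riemannian form due to Klartag \cite{Kl}. The new ingredient is the one-dimensional Lemma \ref{lem:key}. In the presence of a potential the constants are not eigenfunctions, so the zero mean condition does not single out a second eigenvalue, and the minimizer solves an inhomogeneous equation.

Section 2 collects what we need about localization. In Section 3 we prove \eqref{eq:main-intro} and its optimality, taking Lemma \ref{lem:key} for granted. The uncertainty principles are derived in Section 4 and the Hardy-Rellich inequality in Section 5. The appendix contains the proof of the lemma.

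\section{Needle decompositions}

Let $M$ be a smooth Riemannian manifold without boundary, of dimension $n\ge2$, in which any two points are joined by a minimizing geodesic. We do not assume completeness. Geodesics have unit speed. Let $d\mu=e^{-\phi}\,d\mathrm{vol}$, where $\phi$ is smooth and $\mu$ is finite on bounded sets.

\begin{defn}
We call $(M,\mu)$ \emph{nonnegatively curved} if $\operatorname{Ric}+\operatorname{Hess}\phi\ge0$. Let $W_2^1(M)$ be the space of $f\in L^2(\mu)$ whose weak gradient is in $L^2(\mu)$. A function $f\in W_2^1(M)$ is \emph{admissible} if either $\mu(M)=\infty$ or $\int_Mf\,d\mu=0$.
\end{defn}

Examples are the complete manifolds of nonnegative Ricci curvature and the open convex subsets of $\RR^n$ with a smooth positive log-concave density. We write $\|\cdot\|_2$ for the norm of $L^2(\mu)$. Functions are taken to be real valued; inequality \eqref{eq:main-intro} extends to complex functions by adding the inequalities for the real and imaginary parts.

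The following is the case $\kappa=0$, $N=\infty$ of \cite[Theorem 1.2]{Kl}.

\begin{thm}[Klartag]\label{thm:Klartag}
Let $(M,\mu)$ be nonnegatively curved, and let $f\in L^1(\mu)$ have bounded support and zero integral. There are a partition $\Omega$ of $M$, a measure $\nu$ on $\Omega$ and measures $\mu_I$ supported on the sets $I\in\Omega$, such that $\mu=\int_\Omega\mu_I\,d\nu(I)$ and, for $\nu$-almost every $I$,
\begin{enumerate}
\item[\rm(i)] $\int f\,d\mu_I=0$;
\item[\rm(ii)] either $I$ is a point, or $\mu_I$ is the image of $\rho(t)\,dt$ under a minimizing geodesic $\gamma:J\to M$, where $J$ is an open interval and $\rho$ is positive, smooth and log-concave on $J$.
\end{enumerate}
\end{thm}

The measures in the second alternative of (ii) are called needles. The theorem applies to a dense class of admissible functions.

\begin{lem}\label{lem:dense}
Every admissible function is a limit in $W_2^1(M)$ of locally Lipschitz functions with bounded support and zero integral.
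\end{lem}

\begin{proof}
Fix $p\in M$ and let $\chi_R=\min\{1,(R-d(p,\cdot))_+\}$. Smooth functions are dense in $W_2^1(M)$, and multiplying them by $\chi_R$ we obtain locally Lipschitz $f_j$ of bounded support with $f_j\to f$. Let $m_j=\int f_j\,d\mu$ and $h_R=\chi_R^2/\|\chi_R\|_2^2$. Then $f_j-m_jh_R$ has zero integral, and
$$
 \|h_R\|_2^2+\|\nabla h_R\|_2^2\le5\|\chi_R\|_2^{-2}.
$$
If $\mu(M)<\infty$, then $m_j\to0$ and we take $R=1$. If $\mu(M)=\infty$, then $\|\chi_R\|_2\to\infty$ and we take $R=R_j$ so large that $m_jh_R\to0$.
\end{proof}

A second reduction replaces a log-concave density by an exponential one. The argument is that of Fradelizi and Gu\'edon \cite{FG}. We repeat it because our constraint is an equality.

\begin{lem}\label{lem:exp}
Let $u,q,\rho$ be continuous on a compact interval $J$, with $\rho$ positive and log-concave, and assume that $q\ge0$ at every zero of $u$. If $\int_Ju\rho\,dt=0$ and $\int_Jq\rho\,dt<0$, then there are $[A,B]\subset J$ and $b\in\RR$ such that
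$$
 \int_A^Bu\,e^{-bt}\,dt=0\quad\hbox{and}\quad\int_A^Bq\,e^{-bt}\,dt<0.
$$
\end{lem}

\begin{proof}
Let $\mathcal P$ consist of the probability measures $\eta$ on $J$ with $\int u\,d\eta=0$ that are point masses or have a log-concave density. Since log-concavity of measures is preserved under weak limits \cite{Bo}, $\mathcal P$ is weakly compact. Among the minimizers of $\int q\,d\eta$ on $\mathcal P$, choose $\eta$ to maximize the strictly convex functional $\sum_k2^{-k}(\int e_k\,d\eta)^2$, where $\{e_k\}$ is dense in the unit ball of $C(J)$. Then $\eta$ is not a proper convex combination of two distinct members of $\mathcal P$.

As $\int q\,d\eta<0$, the measure $\eta$ is not a point mass. Let $\varrho$ be its density and $[A,B]$ its support, and fix $c\in(A,B)$. We have $\int_A^cu\varrho\,dt=-\int_c^Bu\varrho\,dt\ne0$, for otherwise $\eta$ could be split at $c$. Put $\ell_b(t)=\frac12\varrho(c)e^{-b(t-c)}$. The function $\min\{\varrho,\ell_b\}$ tends almost everywhere to $\varrho\mathbf 1_{\{t<c\}}$ as $b\to+\infty$, and to $\varrho\mathbf 1_{\{t>c\}}$ as $b\to-\infty$. Hence it is orthogonal to $u$ for some $b$. In the decomposition
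$$
 \varrho=\min\{\varrho,\ell_b\}+(\varrho-\ell_b)_+
$$
both terms are log-concave, the second because $\log(e^v-1)$ is concave and increasing for $v>0$. Both are orthogonal to $u$ and equal $\varrho(c)/2$ at $c$. By the choice of $\eta$ they are equal to $\varrho/2$, so that $\varrho=2\ell_b$ on $(A,B)$.
\end{proof}

\section{Comparison with the half-line}

We begin with the inequality on an interval, which contains the main difficulty. A function $V$ on $[A,B]$ is called a \emph{single well} if, for some $a\in[A,B]$, it is nonincreasing on $[A,a]$ and nondecreasing on $[a,B]$.

\begin{lem}\label{lem:key}
Let $V$ be a continuous single well on $[A,B]$. Assume that
\begin{equation}\label{eq:H}
 \int_\alpha^\beta(g'^2+Vg^2)\,dt\ge0
\end{equation}
whenever $A\le\alpha<\beta\le B$, $g\in W_2^1(\alpha,\beta)$ and $g(\alpha)g(\beta)=0$. Then, for every $b\in\RR$ and $u\in W_2^1(A,B)$,
$$
 \int_A^Bu\,e^{-bt}\,dt=0\quad\Longrightarrow\quad\int_A^B(u'^2+Vu^2)\,e^{-bt}\,dt\ge0.
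$$
\end{lem}

The proof is given in the appendix. From now on $W:[0,\infty)\to\RR$ is nondecreasing and $\Theta(W)$ is defined by \eqref{eq:Theta}. This number is finite and is monotone in $W$.

\begin{prop}\label{prop:needle}
Let $W$ be bounded, let $a\in\RR$, and let $\rho$ be positive and log-concave on an open interval $J$. If $u$ is locally Lipschitz, $\int_J(u'^2+u^2+|u|)\rho\,dt<\infty$ and $\int_Ju\rho\,dt=0$, then
\begin{equation}\label{eq:needle}
 \int_J\bigl(u'^2+W(|t-a|)u^2\bigr)\rho\,dt\ge\Theta(W)\int_Ju^2\rho\,dt.
\end{equation}
\end{prop}

\begin{proof}
Exhaust $J$ by compact intervals, and on each of them restore the zero mean by subtracting a multiple of a fixed bump function. These multiples tend to zero, so it is enough to treat a compact interval on which $\rho$ is positive and continuous. By density we may then assume $u\in C^1$. We may also assume that $W$ is continuous, since $W_j(t)=j\int_t^{t+1/j}W$ is continuous and nondecreasing, $\Theta(W_j)\ge\Theta(W)$, and $W_j\to W$ boundedly almost everywhere.

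The function $V(t)=W(|t-a|)-\Theta(W)$ is a single well on every compact interval. It satisfies \eqref{eq:H}, because a function that vanishes at one end of $[\alpha,\beta]$ extends by zero to a half-line starting at the other end. If \eqref{eq:needle} failed, Lemma \ref{lem:exp} with $q=u'^2+Vu^2$ would give a contradiction to Lemma \ref{lem:key}.
\end{proof}

Unbounded potentials are reached by the usual cutoff argument.

\begin{lem}\label{lem:trunc}
As $m\to\infty$, $\Theta(\min\{W,m\})\to\Theta(W)$.
\end{lem}

\begin{proof}
We may assume that $W$ is unbounded. Take $T>0$ with $W(T)\ge\Theta(W)$, and let $m\ge W(2T)$. Given $a$ and $g$, let $\vartheta(t)$ equal $0$ for $|t-a|\le T$, equal $\pi/2$ for $|t-a|\ge2T$, and be linear in between. For $g_1=g\cos\vartheta$ and $g_2=g\sin\vartheta$ we have $g_1'^2+g_2'^2=g'^2+\vartheta'^2g^2$. The truncated potential agrees with the original one where $g_1\ne0$, and it is at least $\Theta(W)$ where $g_2\ne0$. Hence $\Theta(\min\{W,m\})\ge\Theta(W)-\pi^2/(4T^2)$, and $T$ can be arbitrarily large.
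\end{proof}

We state the main theorem for Borel functions $r:M\to[0,\infty)$ satisfying
\begin{equation}\label{eq:r}
 d(x,y)\le r(x)+r(y),\qquad x,y\in M.
\end{equation}
One example is $r(x)=d(p,x)$. Another is $r(x)=D/2+d(x,E)$, where $E$ is a nonempty set of diameter at most $D$.

\begin{thm}\label{thm:main}
Let $(M,\mu)$ be nonnegatively curved, let $r$ satisfy \eqref{eq:r}, and let $W:[0,\infty)\to\RR$ be nondecreasing. Then, for every admissible $f$,
\begin{equation}\label{eq:main}
 \int_M\bigl(|\nabla f|^2+W(r)f^2\bigr)\,d\mu\ge\Theta(W)\int_Mf^2\,d\mu.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:trunc} we may assume that $W$ is bounded. Both sides are then continuous on $W_2^1(M)$, so by Lemma \ref{lem:dense} we may assume that $f$ is locally Lipschitz, with bounded support and zero integral. Apply Theorem \ref{thm:Klartag} to $f$. It suffices to prove \eqref{eq:main} with $\mu_I$ in place of $\mu$, for almost every $I$. If $I$ is a point, then $f=0$ almost everywhere for $\mu_I$ and the inequality is trivial.

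On a needle put $u=f\circ\gamma$. Since $f$ is differentiable $\mu$-almost everywhere and $|\nabla f|^2+f^2+|f|\in L^1(\mu)$, on almost every needle $|u'|\le|\nabla f|\circ\gamma$ almost everywhere, and $u$ satisfies the assumptions of Proposition \ref{prop:needle}. As $\gamma$ is minimizing, \eqref{eq:r} gives
$$
 t-r(\gamma(t))\le t'+r(\gamma(t')),\qquad t,t'\in J.
$$
Choose $a$ between the supremum of the left side and the infimum of the right side. Then $r(\gamma(t))\ge|t-a|$ on $J$, and so $W(r(\gamma(t)))\ge W(|t-a|)$. The inequality for $\mu_I$ now follows from \eqref{eq:needle}.
\end{proof}

We turn to optimality. The nearly extremal manifolds are thin truncated cones. Near its narrow end such a cone looks like a half-line, while its wide end has enough volume to cancel the mean at almost no cost.

\begin{thm}\label{thm:sharp}
Let $n\ge2$, and let $W$ be nondecreasing with $W(t)=O(t^n)$ as $t\to\infty$. For every $\va>0$ there are a smooth closed convex hypersurface $M\subset\RR^{n+1}$ with surface measure $\mu$, a point $p\in M$ and a smooth function $f$ of zero mean such that
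$$
 \int_M\bigl(|\nabla f|^2+W(d(p,x))f^2\bigr)\,d\mu<(\Theta(W)+\va)\int_Mf^2\,d\mu.
$$
\end{thm}

\begin{proof}
For a density $\rho$ on an interval, write
$$
 Q_\rho(u)=\int\Bigl(u'^2+\bigl(W(|t-a|)-\Theta(W)-\va\bigr)u^2\Bigr)\rho\,dt.
$$
Choose $a$ and $g\in C_c^\infty([0,\infty))$ with $Q_1(g)<0$. Since $W$ is nondecreasing, we may take $a\ge0$. Fix $\eta>0$ so small that $Q_\rho(g)<0$ for $\rho(t)=(1+\eta t)^{n-1}$ on $[0,\infty)$.

Let $0\le\chi\in C_c^\infty(1,2)$ be nonzero, and put $h_T(t)=t^{-n}\chi(T^{-1}\log t)$. For large $T$ the supports of $g$ and $h_T$ are disjoint, and
$$
 \int h_T\rho\,dt\ge cT,\qquad
 \int\bigl(h_T'^2+(1+t^n)h_T^2\bigr)\rho\,dt\le C\int_{e^T}^{e^{2T}}\frac{dt}t=CT,
$$
with $c,C>0$ independent of $T$. Hence $u=g-c_Th_T$ has zero mean with respect to $\rho$ for some $c_T=O(1/T)$, and $Q_\rho(u)=Q_\rho(g)+O(1/T)$. Fix $T$ with $Q_\rho(u)<0$, fix $L>\max\{a,e^{2T}\}$, and extend $u$ smoothly to $[-1,\infty)$.

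For $0<\sigma<1$, extend $1+\eta t$ from $[0,L]$ to a concave function $R\ge0$ on $[-\sigma,L+\sigma]$ for which $\{(t,y)\in\RR\times\RR^n:|y|=R(t)\}$ is a smooth closed hypersurface. By concavity, $R$ is bounded independently of $\sigma$. Thus the mean $m$ of $u$ with respect to $R^{n-1}$ tends to $0$ with $\sigma$, and we can fix $\sigma$ such that $Q_{R^{n-1}}(u-m)<0$.

Finally, let $M=\{(t,y):|y|=\delta R(t)\}$, let $p\in M$ have first coordinate $a$, and let $f$ be $u(t)$ minus its mean over $M$. The image of $\mu$ on the $t$-axis is a constant multiple of $R^{n-1}\sqrt{1+\delta^2R'^2}\,dt$, and this density tends to $R^{n-1}$ in $L^1$ as $\delta\to0$. Moreover,
$$
 |\nabla f|\le|u'(t)|\quad\hbox{and}\quad|t-a|\le d(p,(t,y))\le|t-a|+C\delta.
$$
Since $W$ is locally bounded and continuous off a countable set, dominated convergence gives the required inequality for small $\delta$.
\end{proof}

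\begin{rem}\label{rem:sharp}
After normalization, the construction makes $\int f^2\,d\mu$ and $\int W(d(p,x))f^2\,d\mu$ as close as we wish to the corresponding integrals of $g$, while $\int|\nabla f|^2\,d\mu$ exceeds $\int g'^2\,dt$ by as little as we wish. The same proof applies to thin solids of revolution in $\RR^n$, so $\Theta(W)$ is also optimal for convex bodies. For complete noncompact manifolds one takes a thin capped half-cylinder and $u=g$, and no growth condition on $W$ is needed.
\end{rem}

\section{Uncertainty principles}

In this section $(M,\mu)$ is nonnegatively curved. Taking a power for $W$ in Theorem \ref{thm:main} gives the Heisenberg inequality together with its analogues for all moments.

\begin{thm}\label{thm:UC}
If $f$ is admissible and $\|f\|_2=1$, then
\begin{equation}\label{eq:UC}
 \inf_{p\in M}\Bigl[\int_Md(p,x)^2f^2\,d\mu\Bigr]\,\|\nabla f\|_2^2\ge\frac{\Theta_0^2}4.
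\end{equation}
More generally, for every $\beta>0$,
\begin{equation}\label{eq:UC-beta}
 \inf_{p\in M}\Bigl[\int_Md(p,x)^\beta f^2\,d\mu\Bigr]^{\frac2\beta}\|\nabla f\|_2^2
 \ge2^{\frac2\beta}\beta\Bigl(\frac{\Theta(t^\beta)}{\beta+2}\Bigr)^{1+\frac2\beta}.
\end{equation}
Among closed $n$-dimensional manifolds of nonnegative sectional curvature, the constant in \eqref{eq:UC} is optimal for every $n\ge2$, and the one in \eqref{eq:UC-beta} is optimal for every $n\ge\max\{2,\beta\}$.
\end{thm}

\begin{proof}
Fix $p$, and put $X=\int d(p,x)^\beta f^2\,d\mu$ and $Y=\|\nabla f\|_2^2$. Both are positive, since a nonzero admissible function is not constant, and we may assume $X<\infty$. A dilation in \eqref{eq:Theta} shows that $\Theta(\lambda^{\beta+2}t^\beta)=\lambda^2\Theta(t^\beta)$ for $\lambda>0$. Theorem \ref{thm:main} therefore yields
$$
 \Theta(t^\beta)\le\min_{\lambda>0}\bigl(\lambda^{-2}Y+\lambda^\beta X\bigr)
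 =(\beta+2)\Bigl(\frac Y\beta\Bigr)^{\frac\beta{\beta+2}}\Bigl(\frac X2\Bigr)^{\frac2{\beta+2}},
$$
which is \eqref{eq:UC-beta}. The case $\beta=2$ is \eqref{eq:UC}. The minimum is at most $X+Y$, and by Theorem \ref{thm:sharp} this sum can be made arbitrarily close to $\Theta(t^\beta)$ when $\beta\le n$.
\end{proof}

Moment inequalities leave open the possibility that much of the mass of $f^2$ sits on a very small set. Bounds that exclude this are known on $\RR^n$ as local uncertainty principles \cite{Fa,FS}. In our setting the optimal one is explicit. For $0<\theta<\pi/2$, let
$$
 m(\theta):=\frac{\theta+\sin\theta\cos\theta}{\theta+\cot\theta}
 \quad\hbox{and}\quad
 e(\theta):=\frac{\theta^3}{\theta+\cot\theta}.
$$
Since $1-m(\theta)=\cos^3\theta/(\theta\sin\theta+\cos\theta)$, the function $m$ increases strictly from $0$ to $1$.

\begin{thm}\label{thm:local}
Let $E\subset M$ be a Borel set of diameter at most $D$, and let $f$ be admissible with $\|f\|_2=1$. Then
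\begin{equation}\label{eq:local}
 \int_Ef^2\,d\mu\ge m(\theta)\quad\Longrightarrow\quad D^2\|\nabla f\|_2^2\ge e(\theta).
\end{equation}
For every $\theta$ and every $n\ge2$, the bound $e(\theta)$ is optimal among closed $n$-dimensional manifolds of nonnegative sectional curvature.
\end{thm}

\begin{proof}
Rescale the metric so that $D=1$. Let $\kappa=\theta\tan\theta$, $\lambda=\theta^2+\kappa^2$ and $W=-\lambda\mathbf 1_{[0,1/2]}$. Replacing $g$ by the nonincreasing rearrangement of $|g|$ does not increase $\int_0^\infty g'^2\,dt$, so the best center in \eqref{eq:Theta} is $a=1/2$. The function
$$
 g_\theta(t)=\begin{cases}\cos\theta t,&0\le t\le1,\\ e^{-\kappa(t-1)}\cos\theta,&t\ge1,\end{cases}
$$
is a positive Neumann eigenfunction of $-d^2/dt^2-\lambda\mathbf 1_{[0,1]}$, hence a minimizer. We compute
$$
 \int_0^1g_\theta^2\,dt=\frac{\theta+\sin\theta\cos\theta}{2\theta},\quad
 \int_0^\infty g_\theta^2\,dt=\frac{\theta+\cot\theta}{2\theta},\quad
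 \int_0^\infty g_\theta'^2\,dt=\frac{\theta^2}2,
$$
so that $\Theta(W)=e(\theta)-\lambda m(\theta)$. Theorem \ref{thm:main} with $r(x)=1/2+d(x,E)$ gives
$$
 \|\nabla f\|_2^2-e(\theta)\ge\lambda\Bigl(\int_Ef^2\,d\mu-m(\theta)\Bigr),
$$
which proves \eqref{eq:local}. For optimality, apply Remark \ref{rem:sharp} to smooth compactly supported approximations of $g_{\theta'}$, where $\theta'>\theta$ is close to $\theta$, and let $E$ be the ball of radius $1/2$ about $p$.
\end{proof}

As $\theta\to0$ we have $m(\theta)\sim2\sqrt{e(\theta)}$. This limiting case has a version for arbitrary weights. For a Borel function $w\ge0$ on $M$, define
$$
 [w]:=\sup_\gamma\int w(\gamma(t))\,dt,
$$
where $\gamma$ runs over all minimizing geodesics.

\begin{cor}\label{cor:weight}
If $[w]<\infty$ and $f$ is admissible, then
\begin{equation}\label{eq:weight}
 \int_Mwf^2\,d\mu\le2\,[w]\,\|f\|_2\|\nabla f\|_2.
\end{equation}
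The constant $2$ is optimal in every dimension $n\ge2$.
\end{cor}

\begin{proof}
Let $\lambda>0$. On the half-line, $\lambda\sup g^2\le2\lambda\|g\|_2\|g'\|_2\le\|g'\|_2^2+\lambda^2\|g\|_2^2$. Hence $\Theta(W)\ge-\lambda^2$ for $W=-\frac\lambda{2\va}\mathbf 1_{[0,\va]}$. Letting $\va\to0$ in \eqref{eq:needle}, we get
$$
 \lambda\,u(a)^2\rho(a)\le\int_J(u'^2+\lambda^2u^2)\rho\,dt,\qquad a\in J.
$$
For $f$ in the dense class of Lemma \ref{lem:dense}, use this on each needle with $u=f\circ\gamma$, multiply by $w(\gamma(a))$, and integrate over $a$ and over the needles. The result is
$$
 \lambda\int_Mwf^2\,d\mu\le[w]\bigl(\|\nabla f\|_2^2+\lambda^2\|f\|_2^2\bigr).
$$
Fatou's lemma extends this to all admissible $f$, and \eqref{eq:weight} follows by optimizing in $\lambda$. Since $[\mathbf 1_E]\le\operatorname{diam}E$, the optimality in Theorem \ref{thm:local} with $\theta\to0$ shows that $2$ cannot be lowered.
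\end{proof}

\section{The Hardy-Rellich inequality}

In \cite{DX} the first proof of the uncertainty principle goes through a Hardy-Rellich inequality. Here we argue in the opposite direction. Let $M$ be closed, and let $\Delta_\mu=\Delta-\langle\nabla\phi,\nabla\,\cdot\,\rangle$. On functions of zero mean, all real powers of $-\Delta_\mu$ are defined by the eigenfunction expansion.

\begin{thm}\label{thm:HR}
For $0<s<1/2$ there is a constant $c_s$, depending only on $s$, with the following property. If $(M,\mu)$ is closed and nonnegatively curved, and $f$ has zero mean and lies in the domain of $(-\Delta_\mu)^{s/2}$, then
\begin{equation}\label{eq:HR}
 \int_Mf^2\,d\mu\le c_s\min_{p\in M}\int_Md(p,x)^{2s}\bigl|(-\Delta_\mu)^{\frac s2}f\bigr|^2\,d\mu.
\end{equation}
For $s=1/2$ no constant independent of $M$ exists, even for flat tori of a fixed dimension.
\end{thm}

\begin{proof}
Let $r=d(p,\cdot)$ and $A_k=\{2^{-k-1}<r\le2^{-k}\}$ for $k\in\ZZ$. Given $u\in L^2(\mu)$ of zero mean, write $u=\sum_{j\in\ZZ}u_j$, where $u_j$ is the part of $u$ belonging to the eigenvalues in $(4^{j-1},4^j]$. Each $u_j$ is admissible, $\|\nabla u_j\|_2\le2^j\|u_j\|_2$, and $[\mathbf 1_{A_k}]\le2^{1-k}$. By \eqref{eq:weight},
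$$
 \|\mathbf 1_{A_k}u_j\|_2\le\min\{1,2^{1-(k-j)/2}\}\|u_j\|_2.
$$
With $\omega_i=2^{is}\min\{1,2^{1-i/2}\}$, it follows that
$$
 \|\mathbf 1_{A_k}r^{-s}u\|_2\le2^s\sum_j\omega_{k-j}2^{js}\|u_j\|_2
 \le4^s\sum_j\omega_{k-j}\bigl\|(-\Delta_\mu)^{\frac s2}u_j\bigr\|_2.
$$
The number $C_s=4^s\sum_{i\in\ZZ}\omega_i$ is finite for $0<s<1/2$. Young's inequality on $\ZZ$ and orthogonality give
$$
 \|r^{-s}u\|_2\le C_s\bigl\|(-\Delta_\mu)^{\frac s2}u\bigr\|_2.
$$
Taking $u=(-\Delta_\mu)^{-s/2}f$, we obtain
$$
 \|f\|_2^2=\int_Mu\,(-\Delta_\mu)^{\frac s2}f\,d\mu\le C_s\|f\|_2\bigl\|r^s(-\Delta_\mu)^{\frac s2}f\bigr\|_2,
$$
which is \eqref{eq:HR} with $c_s=C_s^2$.

For the last assertion, take $M=\Sph^1\times(N^{-1}\Sph^1)^{n-1}$ with normalized measure. Let $t\in[-\pi,\pi]$ be the first coordinate, let $p$ have $t=0$, and set
$$
 f=\sum_{0<|k|<N}\Bigl(1-\frac{|k|}N\Bigr)|k|^{-\frac12}e^{ikt}.
$$
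Then $\|f\|_2^2\sim2\log N$, whereas $(-\Delta)^{1/4}f=F_N-1$, where $F_N$ is the Fej\'er kernel. Since $0\le F_N(t)\le\min\{N,\pi^2/(Nt^2)\}$ and $d(p,x)\le|t|+\pi\sqrt n/N$, the integral on the right of \eqref{eq:HR} with $s=1/2$ stays bounded as $N\to\infty$.
\end{proof}

Unlike the constants in Section 4, the value of $c_s$ produced by this proof is not claimed to be optimal, and we do not know the best one.

\section{Appendix: Proof of Lemma \ref{lem:key}}

If $b=0$, then $u$ has a zero in $(A,B)$, and we apply \eqref{eq:H} on both sides of it. By reflection we may therefore assume $b>0$. Put $\rho(t)=e^{-bt}$, and suppose that
$$
 \lambda:=\min\Bigl\{\int_A^B(u'^2+Vu^2)\rho\,dt:\ \int_A^Bu^2\rho\,dt=1,\ \int_A^Bu\rho\,dt=0\Bigr\}<0.
$$
The minimum is attained because $W_2^1(A,B)$ embeds compactly in $C[A,B]$. Let $u$ be a minimizer, and replace $V$ by $V-\lambda$. The new $V$ is again a single well, the minimum becomes $0$, and \eqref{eq:H} becomes \emph{strict} for $g\ne0$. By the Euler-Lagrange equation, $u\in C^2[A,B]$ and
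\begin{equation}\label{eq:EL}
 -u''+bu'+Vu=c,\qquad u'(A)=u'(B)=0,
\end{equation}
for some constant $c$. Changing the sign of $u$ if necessary, we have $c\ge0$. In terms of $\sigma:=c/b\ge0$ and $v:=u'-\sigma$, the equation reads
\begin{equation}\label{eq:v}
 v'=bv+Vu,\qquad\hbox{that is,}\qquad(v\rho)'=Vu\rho.
\end{equation}
Since $-u''+Vu=-bv$, integration by parts on any subinterval gives
\begin{equation}\label{eq:parts}
 \int_\alpha^\beta(u'^2+Vu^2)\,dt=uu'\Big|_\alpha^\beta-b\int_\alpha^\beta uv\,dt.
\end{equation}

\medskip\noindent\emph{Step 1: $u$ changes sign only once.}
Let $\alpha<\beta$ be the endpoints of a component of $\{u<0\}$, and suppose that $u(\alpha)=0$. Either $u(\beta)=0$ or $\beta=B$, so $uu'$ vanishes at both endpoints. By \eqref{eq:EL},
$$
 \int_\alpha^\beta(u'^2+Vu^2)\rho\,dt=c\int_\alpha^\beta u\rho\,dt\le0.
$$
On the other hand, $g=u\sqrt\rho$ satisfies $g(\alpha)=0$ and $u'\sqrt\rho=g'+\frac b2g$, so the same integral equals
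$$
 \int_\alpha^\beta(g'^2+Vg^2)\,dt+\frac{b^2}4\int_\alpha^\beta g^2\,dt+\frac b2g(\beta)^2>0.
$$
This contradiction shows that every component of $\{u<0\}$ contains $A$. As $u$ has zero mean, there is $z\in(A,B)$ such that $u<0$ on $[A,z)$ and $u\ge0$ on $[z,B]$. In particular,
\begin{equation}\label{eq:U}
 U(t):=\int_t^Bu\rho=-\int_A^tu\rho\ge0,\qquad A\le t\le B.
\end{equation}

\medskip\noindent\emph{Step 2: the shape of $u$ near $z$.}
On $[A,z]$ the boundary term in \eqref{eq:parts} vanishes, and the left side is positive by the strict form of \eqref{eq:H}. Hence $v(y)>0$ for some $y\in(A,z)$.

Since the minimum is $0$, the set $\{V\le0\}$ is not empty. It is an interval $[a_-,a_+]$, and $V$ is nondecreasing on $[a_+,B]$. For $t\in[a_+,B]$, \eqref{eq:v} and \eqref{eq:U} give
$$
 v(t)\rho(t)=-\sigma\rho(B)-\int_t^BVu\rho=-\sigma\rho(B)-V(t)U(t)-\int_t^BU\,dV\le0.
$$
Thus $y<a_+$ and $v(a_+)\le0$. On $(A,\min\{a_-,z\})$ we have $(u'\rho)'=(Vu-c)\rho\le0$, so $v\le u'\le0$ on $[A,\min\{a_-,z\}]$. Thus $a_-<y$ and $v(a_-)\le u'(a_-)\le0$.

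Let $(t_1,t_2)\subset[a_-,a_+]$ be the component of $\{v>0\}$ that contains $y$; then $v(t_1)=v(t_2)=0$. On $[a_-,\min\{z,a_+\}]$ we have $Vu\ge0$, so $v\rho$ is nondecreasing there. It follows that $t_2>z$ and that $v\le0$ on $[a_-,t_1]$. Since $u'(a_-)\le0\le\sigma=u'(t_1)$, the function $u'$ has a largest zero $t_0$ in $[a_-,t_1]$. We have found points $t_0\le t_1<z<t_2$ such that
\begin{equation}\label{eq:shape}
\begin{gathered}
 V\le0\ \hbox{ and }\ u'\ge0\ \hbox{ on }[t_0,t_2],\qquad u'(t_0)=0,\\
 v\le0\ \hbox{ on }[t_0,t_1],\qquad v>0\ \hbox{ on }(t_1,t_2),\qquad v(t_1)=v(t_2)=0.
\end{gathered}
\end{equation}
The numbers $k_-:=-u(t_0)$ and $k_+:=u(t_2)$ are positive, and $-k_-\le u\le k_+$ on $[t_0,t_2]$.

\medskip\noindent\emph{Step 3: two test functions.}
The function $u+k_-$ vanishes at $t_0$, and $u-k_+$ vanishes at $t_2$. Apply the strict form of \eqref{eq:H} on $[t_0,t_2]$ to both, and average the two inequalities with weights proportional to $k_+$ and $k_-$. Since
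$$
 \frac{k_+(u+k_-)^2+k_-(u-k_+)^2}{k_++k_-}=u^2+k_+k_-,
$$
we obtain, using \eqref{eq:parts} and $u'(t_2)=\sigma$,
\begin{equation}\label{eq:final}
 k_+k_-\int_{t_0}^{t_2}|V|\,dt<\int_{t_0}^{t_2}(u'^2+Vu^2)\,dt=k_+\sigma-b\int_{t_0}^{t_2}uv\,dt.
\end{equation}

We estimate the right side by integrating $v'=bv+Vu$ over three intervals and using \eqref{eq:shape}. Over $[t_0,t_1]$ this gives
\begin{equation}\label{eq:first}
 \sigma=b\int_{t_0}^{t_1}v\,dt+\int_{t_0}^{t_1}Vu\,dt\le k_-\int_{t_0}^{t_1}|V|\,dt.
\end{equation}
Over $[t_1,z]$, where $Vu\ge0$, and over $[z,t_2]$, where $v\ge0$, it gives
$$
 b\int_{t_1}^zv\,dt\le v(z)\le k_+\int_z^{t_2}|V|\,dt.
$$
As $uv\ge0$ on $[t_0,t_1]$ and on $[z,t_2]$, we conclude that
\begin{equation}\label{eq:second}
 -b\int_{t_0}^{t_2}uv\,dt\le k_-\,b\int_{t_1}^zv\,dt\le k_+k_-\int_z^{t_2}|V|\,dt.
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, the right side of \eqref{eq:final} is at most $k_+k_-\int_{t_0}^{t_2}|V|\,dt$. This contradicts \eqref{eq:final}, and the lemma is proved. \qed

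\end{document}
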